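\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of asymptotic decoupling for arbitrary Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Sagman--Smillie asymptotic decoupling theorem for Hitchin's equations. A resolvent identity shows that the Higgs field, its nilpotent part, and its rescaled spectral projections all satisfy the same differential inequality. One maximum principle then gives all of the pointwise estimates, and a first order bootstrap in a radial frame gives smooth convergence.
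\end{abstract}
\maketitle

\section{Introduction}
Let $(E,\dbar_E,\phi)$ be a Higgs bundle of rank $n$ on a Riemann surface $S$, so that $\phi$ is a holomorphic $1$-form with values in $\End(E)$. A Hermitian metric $h$ on $E$, with Chern connection $\nabla_h$ and curvature $F(h)$, is called harmonic when
\begin{equation}\label{hitchin}
F(h)+[\phi,\phi^{*_h}]=0.
\end{equation}
These are the self-duality equations of Hitchin \cite{Hi}. We are interested in harmonic metrics for $R\phi$ as $R\to\infty$. Mochizuki \cite{Mo} showed that wherever $\phi$ has $n$ distinct eigenvalues, the two terms of \eqref{hitchin} tend to zero separately. Sagman and Smillie \cite{SS} found the correct statement for an arbitrary $\phi$: the generalized eigenspaces become orthogonal, and each converges to a nilpotent harmonic bundle. This paper gives a simpler proof of their theorem and of the local estimates that accompany it.

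\subsection{Conventions}
We put $D(r)=\{z\in\C:|z|<r\}$ and $\Delta=\partial_z\partial_{\zb}$. Adjoints $s^*$ and norms $|s|^2=\tr(ss^*)$ of endomorphisms refer to $h$. The letters $C$ and $c$ denote positive constants whose values can change between lines. In particular, $Cd^ke^{-cd}$ may be rewritten as $Ce^{-cd}$.

\subsection{Previous results on local asymptotics}
The critical set $B\subset S$ is the discrete set where $\phi$ has fewer distinct eigenvalues than it has generically. On a coordinate disk in $S-B$, write $\phi=f\,dz$. The distinct eigenvalues $\lambda_1,\dots,\lambda_m$ of $f$ are holomorphic, and so are the projections $\pi_j$ of the decomposition $E=\oplus_jE_j$ into generalized eigenspaces. The semisimple and nilpotent parts of $f$ are
\[
f_s=\sum_j\lambda_j\pi_j,\qquad f_n=f-f_s .
\]
They define holomorphic Higgs fields $\phi_s$ and $\phi_n$ on $S-B$.

\begin{defn}[\cite{SS}]
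A Higgs field $f\,dz$ of rank $n$ over $D(1)$ belongs to $S_n(d,A)$ if it has no critical points and, everywhere, $|\lambda_j|\le Ad$ and $|\lambda_j-\lambda_k|\ge d$ for $j\neq k$.
\end{defn}

The basic result on this class, which builds on Simpson's main estimate \cite[section 2]{S}, says that the $E_j$ are almost orthogonal.

\begin{thm}[Mochizuki, {\cite[section 2]{Mo}}]\label{mochizuki}
If $h$ is harmonic for $\phi\in S_n(d,A)$, $d\ge1$, and $r<1$, then $|\pi_j-\pi_j^*|\le Ce^{-cd}$ on $D(r)$, where $C$ and $c$ depend only on $n,r,A$.
\end{thm}

We assume neither this theorem nor Simpson's estimate; both are recovered in section \ref{sec:nilpotent}. For the behaviour near $B$ in the generically regular semisimple case, see \cite{MSWW}, \cite{Mo}, and \cite{MSz}.

\subsection{The theorems of Sagman and Smillie}
We keep the lettering of \cite{SS}. As there, $\mathcal G^\oplus$ is the group of smooth automorphisms of $E|_{S-B}$ that commute with $\phi_s$.

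\begin{thma}[Asymptotic decoupling]
Let $(E,\dbar_E,\phi)$ be a Higgs bundle on any Riemann surface $S$. Suppose that $R_i\to+\infty$ and that $h_i$ is a harmonic metric for $R_i\phi$. Then, along a subsequence, there are $s_i\in\mathcal G^\oplus$ for which
\[
(s_i^*\dbar_E,\ s_i^*(R_i\phi_n),\ s_i^*h_i)\longrightarrow(\dbar_\infty,\psi_\infty,h_\infty)\quad\text{in }C^\infty_{\mathrm{loc}}(S-B).
\]
The limiting Higgs field $\psi_\infty$ is nilpotent, and
\begin{equation}\label{decoupled}
F(h_\infty)+[\psi_\infty,\psi_\infty^{*_{h_\infty}}]=0,\qquad
[\phi_s,\phi_s^{*_{h_\infty}}]=[\phi_s,\psi_\infty^{*_{h_\infty}}]=0 .
\end{equation}
\end{thma}

The proof exhibits the limit locally as an orthogonal sum of nilpotent harmonic bundle structures on the $E_j$. Thus it is pushed forward from the spectral cover, which is \cite[Corollary A]{SS}.

In the next three statements, $h$ is harmonic for $\phi\in S_n(d,A)$ with $d\ge1$, the radius $r$ is less than $1$, and the constants depend only on $n,r,A$.

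\begin{thmb}
On $D(r)$ we have $|\phi_n|\le C$.
\end{thmb}

\begin{thmc}
On $D(r)$, the second fundamental form of each $E_j\subset E$ has norm at most $Ce^{-cd}$.
\end{thmc}

\begin{corc}
Put $h^\oplus=\oplus_j h|_{E_j}$ and $\phi_j=\lambda_jdz$. On $D(r)$, the flat connection $\nabla_h+\phi+\phi^{*_h}$ is within $Ce^{-cd}$ of
\[
\nabla_{h^\oplus}+\sum_j(\phi_j+\overline\phi_j)\pi_j+\phi_n+\phi_n^{*_{h^\oplus}} .
\]
\end{corc}

\begin{remark}
The condition $d\geq 1$ is not written in \cite{SS}, where $d$ is thought of as large. Any positive lower bound works equally well, but Theorems B and C are false without one, as we show in Appendix \ref{app}. This has no effect on Theorem A.
\end{remark}

\subsection{Comparison of the proofs}
The proof in \cite{SS} takes Simpson's estimate and Theorem \ref{mochizuki} as inputs, and obtains Theorem B by treating $[f_n,f_s^*]$ as a small error. It then constructs holomorphic frames by a quantitative Koszul--Malgrange argument, and proves Theorem C by $W^{2,p}$ estimates in those frames. Theorem C is used to construct further frames, adapted to the $E_j$, in which the second order equation for $h$ is bootstrapped block by block. Uhlenbeck's patching argument \cite{Uh} concludes. We make three changes.

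\begin{enumerate}
\item We do not split $f^*$ into two parts. Both $s=f_n$ and $s=d\,\pi_j$ are functions of $f$, and the resolvent identity gives $|[s,s^*]|\le C|[f^*,s]|$ with no error term. Consequently
\begin{equation}\label{main}
\Delta|s|^2\ge c\,|[s,s^*]|^2\qquad\text{for }s=f,\ \ s=f_n,\ \ s=d\,\pi_j .
\end{equation}
(Throughout, $d\,\pi_j$ means $\pi_j$ multiplied by the number $d$.) These three cases yield Simpson's estimate, Theorem B, and Theorem \ref{mochizuki}, each in a few lines. In particular, Theorem B does not depend on almost orthogonality.

\item We bootstrap the first order equations $\dbar f_n=\dbar\pi_j=0$ in a single unitary frame, given by radial parallel transport. Exponential decay passes to derivatives by interpolation. No holomorphic frames are constructed, and Theorem C becomes a by-product.

\item Since $\mathcal G^\oplus$ consists of complex gauge transformations, we patch local gauges linearly, with a partition of unity.
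\end{enumerate}

Several ingredients are borrowed. Combining a Bochner formula with an Ahlfors-type barrier is Simpson's method \cite{S}. It was applied to $\pi_j$ by Mochizuki, who also used contour integrals to bound these projections, and to $f_n$ by Sagman and Smillie. Estimating commutators through the resolvent is standard in operator theory (see \cite{AP}). Radial frames are standard in gauge theory \cite{DK} and appear as a preliminary step in \cite{SS}. The limiting bundle is built from transition functions as in \cite{Uh} and \cite{SS}.

Beyond elementary analysis, the proof of Theorem A quotes only two textbook inequalities for H\"older norms, \eqref{elliptic} and \eqref{interpolation}, and the fact that an open surface has a handle decomposition without $2$-handles.

\subsection{Outline of paper}
Section \ref{sec:linear} contains the linear algebra, and section \ref{sec:higgs} the Bochner formula and the maximum principle. Theorem B is proved in section \ref{sec:nilpotent}, Theorem C and Corollary C in section \ref{sec:higher}, and Theorem A in section \ref{sec:decoupling}. We do not revisit the applications given in \cite{SS} to the WKB problem and to harmonic maps.

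\section{Linear algebraic preliminaries}\label{sec:linear}
In this section all endomorphisms act on a Hermitian vector space of dimension $n$.

\subsection{Self-commutators}
Let $\rho(s)$ denote the spectral radius of $s$. The first part of the following lemma is a weak form of a well-known inequality (see \cite[page 729]{S}).

\begin{lem}\label{selfcomm}
There is $C_0=C_0(n)$ such that every endomorphism $s$ satisfies
\begin{equation}\label{normal}
|s|^2\le C_0\big(\rho(s)^2+|[s,s^*]|\big).
\end{equation}
If $\pi^2=\pi$ and $w=\pi-\pi^*$, then
\begin{equation}\label{proj}
|\pi|^2=\rank\pi+\tfrac12|w|^2,\qquad |[\pi,\pi^*]|^2\ge|w|^2+\tfrac1n|w|^4 .
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{normal} are continuous and homogeneous of degree two. The right side vanishes only if $s$ is nilpotent and normal, that is, only if $s=0$. So \eqref{normal} follows from compactness of the unit sphere.

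With respect to the image of $\pi$ and its orthogonal complement,
\[
\pi=\begin{pmatrix}I&\beta\\0&0\end{pmatrix},\qquad
w=\begin{pmatrix}0&\beta\\-\beta^*&0\end{pmatrix},\qquad
[\pi,\pi^*]=\begin{pmatrix}\beta\beta^*&-\beta\\-\beta^*&-\beta^*\beta\end{pmatrix}.
\]
We read off the formula for $|\pi|^2$, and also $|[\pi,\pi^*]|^2=|w|^2+|w^*w|^2$. Finally, $|w|^4=(\tr w^*w)^2\le n|w^*w|^2$.
\end{proof}

\subsection{Commutators with functions of $f$}
Anything that commutes with $f$ also commutes with $f_n$ and with the $\pi_j$. Our key lemma makes this quantitative.

\begin{lem}\label{key}
Suppose that $|f|\le Md$ and that distinct eigenvalues of $f$ are at least $d$ apart. Let $s$ be $f_n$ or $d\,\pi_j$. There is $C=C(n,M)$ such that
\[
|[s,x]|\le C\,|[f,x]|\qquad\text{for every endomorphism }x.
\]
In particular, $|[s,s^*]|\le C|[f,s^*]|=C|[f^*,s]|$.
\end{lem}

\begin{proof}
Dividing $f$ by $d$, we may assume $d=1$. On the circle $|\zeta-\lambda_j|=\frac12$ we have $|\zeta|\le M+\frac12$ and $|\det(\zeta-f)|\ge2^{-n}$. By Cramer's rule, $G(\zeta)=(\zeta-f)^{-1}$ is bounded there in terms of $n$ and $M$. Since
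\[
\pi_j=\frac1{2\pi\sqrt{-1}}\oint G(\zeta)\,d\zeta\qquad\text{and}\qquad[G,x]=G\,[f,x]\,G,
\]
the inequality holds for $\pi_j$. As $|\lambda_j|\le M$, it then holds for $f_n=f-\sum_j\lambda_j\pi_j$.
\end{proof}

\section{Harmonic bundles on the disk}\label{sec:higgs}
Let $h$ be a harmonic metric for $\phi=f\,dz$ on $D(1)$. Write $\nabla=\nabla_h$ and $F(h)=\kappa\,dz\wedge d\zb$. Then $\kappa=[\nabla_z,\nabla_{\zb}]$, and \eqref{hitchin} reads $\kappa=-[f,f^*]$.

\subsection{The Bochner formula}
We use the identity that underlies Simpson's inequality (compare \cite[Lemma 2.4]{Mo}).

\begin{lem}\label{bochner}
If $s$ is a holomorphic section of $\End(E)$ commuting with $f$, then
\[
\Delta|s|^2=|\nabla_zs|^2+|[f^*,s]|^2 .
\]
\end{lem}

\begin{proof}
Since $\nabla_{\zb}s=0$, we have $\Delta|s|^2=|\nabla_zs|^2+\langle\nabla_{\zb}\nabla_zs,s\rangle$. By Hitchin's equations and the Jacobi identity,
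\[
\nabla_{\zb}\nabla_zs=-[\kappa,s]=[[f,f^*],s]=[f,[f^*,s]].
\]
The adjoint of $[f,\cdot\,]$ is $[f^*,\cdot\,]$, and the formula follows.
\end{proof}

\subsection{A maximum principle}
The next lemma gives a uniform bound when $\mu=0$ and exponential decay when $\mu$ is large. It requires no control of boundary values.

\begin{lem}\label{max}
Let $r<r_1<1$, $a>0$, and $\mu\ge0$. Let $u$ be a smooth real function on $\overline{D(r_1)}$ such that
\[
\Delta u\ge a\,u\,(u+\mu^2)\qquad\text{wherever }u>0 .
\]
Then $u\le Ce^{-c\mu}$ on $D(r)$, with $C$ and $c$ depending only on $a,r,r_1$.
\end{lem}

\begin{proof}
Set $q=r_1^2-|z|^2$, $b=\mu\sqrt{a/20}$, and
\[
v=\frac{48}{a}\,q^{-2}e^{-bq}.
\]
With $p=b+2/q\ge2$, we have $\partial_z\log v=\zb p$, and therefore
\[
\frac{\Delta v}{v}=p+\frac{2|z|^2}{q^2}+|z|^2p^2\le2p^2\le4b^2+16q^{-2}.
\]
Considering the cases $bq\ge1$ and $bq<1$ shows that $q^{-2}\le b^2+3q^{-2}e^{-bq}$. Hence $\Delta v\le a\,v\,(v+\mu^2)$.

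Now $v\to\infty$ at the boundary of $D(r_1)$. If $u-v$ were positive somewhere, it would have a positive interior maximum. At that point $u>v>0$, which forces $\Delta u>\Delta v$, a contradiction. So $u\le v$, and $q\ge r_1^2-r^2$ on $D(r)$.
\end{proof}

\section{Boundedness of the nilpotent part and almost orthogonality}\label{sec:nilpotent}
In this section and the next, $h$ is harmonic for $\phi=f\,dz\in S_n(d,A)$, with $d\ge1$. Given $r<1$, we put $r_1=(1+r)/2$, and constants may depend on $n,r,A$. We write
\[
w_j=\pi_j-\pi_j^* .
\]

\begin{prop}[Simpson's estimate]\label{simpson}
For every $r<1$, we have $|f|\le Cd$ on $D(r)$.
\end{prop}

\begin{proof}
By \eqref{normal}, the function $u=|f|^2-C_0A^2d^2$ is at most $C_0|[f,f^*]|$. Lemma \ref{bochner} with $s=f$ then gives $\Delta u\ge C_0^{-2}u^2$ wherever $u>0$. By Lemma \ref{max} with $\mu=0$, we get $|f|^2\le C_0A^2d^2+C$ on $D(r)$, which suffices because $d\ge1$.
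\end{proof}

By this proposition, applied with radius $r_1$, the hypotheses of Lemma \ref{key} hold on $\overline{D(r_1)}$ with $M=M(n,r,A)$. So for $s=f_n$ and $s=d\,\pi_j$, Lemmas \ref{bochner} and \ref{key} give
\[
\Delta|s|^2\ge|[f^*,s]|^2\ge c\,|[s,s^*]|^2\qquad\text{on }\overline{D(r_1)}.
\]
This establishes \eqref{main}.

\begin{thm}[Theorem B and Theorem \ref{mochizuki}]\label{pointwise}
On $D(r)$, we have $|f_n|\le C$ and $|w_j|\le Ce^{-cd}$.
\end{thm}

\begin{proof}
Let $u=|f_n|^2$. Since $\rho(f_n)=0$, inequalities \eqref{main} and \eqref{normal} give $\Delta u\ge cu^2$. Apply Lemma \ref{max} with $\mu=0$.

Next let $u=d^2|w_j|^2$. By \eqref{proj}, $u$ differs from $2d^2|\pi_j|^2$ by a constant. So \eqref{main} and \eqref{proj} give
\[
\Delta u\ge c\,d^4|[\pi_j,\pi_j^*]|^2\ge c\,u\,(u+d^2).
\]
Apply Lemma \ref{max} with $\mu=d$.
\end{proof}

\section{Higher order estimates and flat connections}\label{sec:higher}

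\subsection{Radial frames}
For $t=k+\alpha$, with $k\geq 0$ an integer and $0\le\alpha<1$, let $\|\cdot\|_{t,r}$ be the $C^{k,\alpha}$ norm on $\overline{D(r)}$, meaning the $C^k$ norm if $\alpha=0$. Multiplication is bounded in each of these norms. For smooth matrix-valued functions $u$, we have the standard inequalities
\begin{align}
\|u\|_{t+3/4,\,r}&\le C\big(\|\partial_{\zb}u\|_{t,r_1}+\|u\|_{0,r_1}\big),\label{elliptic}\\
\|u\|_{t,r}&\le C\,\|u\|_{0,r}^{1-t/t'}\,\|u\|_{t',r}^{t/t'}\qquad(0\le t<t'),\label{interpolation}
\end{align}
where $C$ depends only on the exponents, the radius, and $n$. The first is the interior estimate for $\partial_{\zb}$, which comes from the mapping properties of the Cauchy transform \cite[Chapter I]{V}. It holds for integer $t$ too, because it gains less than a full derivative. The second is the interpolation inequality \cite[Appendix A]{Ho}.

A \emph{radial frame} is the smooth unitary frame of $E$ obtained from an orthonormal basis at $0$ by $\nabla$-parallel transport along rays. Its connection form $\Omega$ vanishes on $Y=z\partial_z+\zb\partial_{\zb}$, so Cartan's formula gives $\mathcal L_Y\Omega=\iota_YF(h)$. Integrating along rays,
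\[
\Omega=\Big(\int_0^1\tau\,\kappa(\tau z)\,d\tau\Big)(z\,d\zb-\zb\,dz).
\]
In particular,
\begin{equation}\label{radial}
\|\Omega\|_{t,r}\le C\|\kappa\|_{t,r}.
\end{equation}

\subsection{The bootstrap}
We have $[f,f^*]-[f_n,f_n^*]=[f_s,f^*]+[f_n,f_s^*]$. Since $[\pi_j^*,f^*]=0$ and $[\pi_j,f_n]=0$, Hitchin's equations can be written as
\begin{equation}\label{error}
\kappa+[f_n,f_n^*]=-\sum_j\,[\,w_j,\ \lambda_jf^*+\overline\lambda_jf_n\,].
\end{equation}

\begin{prop}\label{bootstrap}
For all $t\ge0$ and $r<1$, there are $C,c$ depending only on $n,r,A,t$ such that, in a radial frame,
\begin{align}
\|f_n\|_{t,r}+\|\pi_j\|_{t,r}&\le C,&\|w_j\|_{t,r}&\le Ce^{-cd},\label{P}\\
\|\Omega\|_{t,r}&\le C,&\|\kappa+[f_n,f_n^*]\|_{t,r}&\le Ce^{-cd}.\label{Q}
\end{align}
\end{prop}

\begin{proof}
For $t=0$, \eqref{P} follows from Theorem \ref{pointwise} and \eqref{proj}. Suppose that \eqref{P} holds for some $t$ and all $r<1$. It suffices to deduce \eqref{Q} for $t$ and \eqref{P} for $t+\frac12$, again for all $r<1$.

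The Cauchy estimates give $\|\lambda_j\|_{t,r}\le Cd$, so $f=f_n+\sum_j\lambda_j\pi_j$ satisfies $\|f\|_{t,r}\le Cd$. Because the frame is unitary, taking adjoints preserves our norms. The right side of \eqref{error} therefore has norm at most $Cd^2e^{-cd}$. It follows that $\|\kappa\|_{t,r}\le C$, and with \eqref{radial} we obtain \eqref{Q}.

Let $s$ be $f_n$ or $\pi_j$. In the frame, holomorphicity of $s$ reads
\[
\partial_{\zb}s=-[\Omega(\partial_{\zb}),s].
\]
The right side is bounded in $\|\cdot\|_{t,r_1}$, so \eqref{elliptic} gives $\|s\|_{t+3/4,r}\le C$. In particular $\|w_j\|_{t+3/4,r}\le C$. Interpolating between this and $\|w_j\|_{0,r}\le Ce^{-cd}$ gives $\|w_j\|_{t+1/2,r}\le Ce^{-cd}$, with a smaller $c$. Thus \eqref{P} holds for $t+\frac12$.
\end{proof}

\subsection{Almost parallelity and the flat connection}
This subsection is not needed for Theorem A.

\begin{proof}[Proof of Theorem C]
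We have $\nabla_{\zb}\pi_j=0$, hence $\nabla_z\pi_j^*=0$, and so $\nabla\pi_j=(\nabla_zw_j)\,dz$. By Proposition \ref{bootstrap}, $|\nabla\pi_j|\le Ce^{-cd}$. If $v$ is a section of $E_j$, then $\nabla v=(\nabla\pi_j)v+\pi_j\nabla v$. The component of $\nabla v$ normal to $E_j$ is therefore at most $Ce^{-cd}|v|$.
\end{proof}

\begin{proof}[Proof of Corollary C]
We have $h^\oplus=h(Q\,\cdot,\cdot)$, where $Q=\sum_j\pi_j^*\pi_j=I-\sum_jw_j\pi_j$. The Cauchy--Schwarz inequality gives $Q\ge I/n$, and Proposition \ref{bootstrap} gives $|Q-I|+|\nabla Q|\le Ce^{-cd}$. The result follows from the identities
\[
\nabla_{h^\oplus}=\nabla+Q^{-1}\nabla^{1,0}Q,\qquad
\phi_n^{*_{h^\oplus}}=Q^{-1}\phi_n^{*_h}Q,\qquad
\phi_s^{*_h}=\sum_j\overline\phi_j(\pi_j-w_j).\qedhere
\]
\end{proof}

\section{Asymptotic decoupling}\label{sec:decoupling}
We now work in the setting of Theorem A, and put $X=S-B$.

\subsection{The limiting bundle}
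Take a countable, locally finite cover of $X$ by disks $U_\alpha$, each equal to $D(1/2)$ in a chart of $X$ that contains $\overline{D(1)}$. In this chart $\phi\in S_n(d_\alpha,A_\alpha)$ for some $d_\alpha,A_\alpha>0$, and so $R_i\phi\in S_n(R_id_\alpha,A_\alpha)$. For each $\alpha$, Proposition \ref{bootstrap} thus applies once $i$ is large, with constants independent of $i$.

Let $e_{\alpha,i}:U_\alpha\times\C^n\to E|_{U_\alpha}$ be a radial frame for $h_i$, with connection form $\Omega_{\alpha,i}$. The transition functions $g_{\alpha\beta,i}=e_{\alpha,i}^{-1}e_{\beta,i}$ are unitary and satisfy
\[
\mathrm dg_{\alpha\beta,i}=g_{\alpha\beta,i}\Omega_{\beta,i}-\Omega_{\alpha,i}g_{\alpha\beta,i}.
\]
By induction, each of their derivatives is bounded independently of $i$. Using Arzel\`a--Ascoli and a diagonal argument, pass to a subsequence along which the $g_{\alpha\beta,i}$, the $\Omega_{\alpha,i}$, and the matrices of $R_i\phi_n$ and $\pi_j$ in the frames $e_{\alpha,i}$ all converge in $C^\infty_{\mathrm{loc}}$.

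The limits $g_{\alpha\beta}$ form a unitary cocycle, which defines a Hermitian bundle $(E',h')$ on $X$ with unitary frames $e_\alpha$. The other limits define a unitary connection $\nabla'$, an $\End(E')$-valued $(1,0)$-form $\psi'$, and locally defined complementary projections $\pi_j'$. The $\pi_j'$ are labelled, like the $\pi_j$, by the local eigen-$1$-forms $\phi_j$ of $\phi$, and those with the same label agree on overlaps.

Passing to the limit in the corresponding identities on $E$, we find that $\rank\pi_j'=\rank\pi_j$, that $\psi'$ is nilpotent and commutes with $\pi'_j$, and that $\psi'$ and $\pi_j'$ are holomorphic for $\dbar'=(\nabla')^{0,1}$. The two exponential estimates in Proposition \ref{bootstrap} become
\begin{equation}\label{limit}
(\pi_j')^{*_{h'}}=\pi_j',\qquad F(h')+[\psi',(\psi')^{*_{h'}}]=0 .
\end{equation}

\subsection{Gauge transformations and proof of Theorem A}
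It remains to transport this limit to $E$.

\begin{proof}[Proof of Theorem A]
Choose a partition of unity $\chi_\alpha$ subordinate to the cover, and define bundle maps $E'\to E|_X$ by
\[
T_i=\sum_\alpha\chi_\alpha\,e_{\alpha,i}e_\alpha^{-1},\qquad
\sigma_i=\sum_j\pi_j\,T_i\,\pi_j' .
\]
The second sum does not depend on how the eigenvalues are ordered, so $\sigma_i$ is globally defined. It satisfies $\sigma_i\pi_j'=\pi_j\sigma_i$.

With respect to the frames $e_\beta$ and $e_{\beta,i}$, the matrix of $T_i$ is $\sum_\alpha\chi_\alpha g_{\beta\alpha,i}g_{\alpha\beta}$, which tends to $I$ in $C^\infty_{\mathrm{loc}}(U_\beta)$. The matrix of $\sigma_i$ then tends to $\sum_j(\pi_j')^2=I$ as well. Hence, on any compact set, $\sigma_i$ is invertible for large $i$, and
\begin{equation}\label{converge}
\sigma_i^*(\dbar_E,R_i\phi_n,h_i)\longrightarrow(\dbar',\psi',h')
\end{equation}
with all derivatives.

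We claim that, after discarding finitely many terms, the $\sigma_i$ can be taken invertible on all of $X$. This is clear if $X$ is compact. Otherwise $X$ has a proper Morse function $X\to[0,\infty)$ without local maxima, for instance a generic strictly subharmonic exhaustion. Let $K_1\subset K_2\subset\cdots$ be regular sublevel sets exhausting $X$. Then $X$ is obtained from each $K_l$ by attaching handles of index $0$ and $1$. The isomorphisms $E'_x\to E_x$ that intertwine every $\pi_j'$ with $\pi_j$ form a fibre bundle over $X$ with connected fibre $\prod_j\mathrm{GL}(\rank E_j,\C)$, and sections of such a bundle extend over these handles. Choose $l(i)\to\infty$ with $\sigma_i$ invertible on $K_{l(i)}$, and replace $\sigma_i$ by a smooth global section that agrees with it there. This does not affect \eqref{converge}, so the claim holds.

Renumber the sequence to start at $i=1$, and set $s_i=\sigma_i\sigma_1^{-1}$. Each $s_i$ commutes with the $\pi_j$, so it lies in $\mathcal G^\oplus$. By \eqref{converge}, $s_i^*(\dbar_E,R_i\phi_n,h_i)$ converges in $C^\infty_{\mathrm{loc}}(X)$ to
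\[
(\dbar_\infty,\psi_\infty,h_\infty)=(\sigma_1^{-1})^*(\dbar',\psi',h').
\]
The field $\psi_\infty$ is nilpotent, and \eqref{limit} gives the first equation of \eqref{decoupled}. Since $\sigma_1$ carries $\pi_j'$ to $\pi_j$, the projections $\pi_j$ are $\dbar_\infty$-holomorphic, are $h_\infty$-self-adjoint, and commute with $\psi_\infty$. They therefore commute with the $h_\infty$-adjoints of both $\phi_s$ and $\psi_\infty$. As $\phi_s=\sum_j\phi_j\pi_j$, the remaining equations of \eqref{decoupled} follow.
\end{proof}

\appendix
\section{Small eigenvalue gaps}\label{app}
Here we check that Theorems B and C need a lower bound on $d$. In a holomorphic frame, \eqref{hitchin} is the following equation in Hermitian matrices for the matrix $H$ of $h$:
\[
\Delta H-(\partial_{\zb}H)H^{-1}\partial_zH-HfH^{-1}\overline f^{\,T}H+\overline f^{\,T}Hf=0 .
\]
Impose $H=I$ on $\partial D(1)$. At $(H,f)=(I,0)$, the linearization in $H$ is the Dirichlet Laplacian, an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. By the implicit function theorem, every holomorphic $f$ that is small in $C^1(\overline{D(1)})$ has a harmonic metric that is $C^2$-close to $I$. Fix a small $\epsilon>0$ and apply this to
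\[
f=\epsilon\begin{pmatrix}0&z&0\\0&0&1\\0&0&\delta\end{pmatrix},\qquad0<\delta\le1 .
\]
Then $f\,dz\in S_3(d,1)$ with $d=\epsilon\delta$, and $f_s=f^2/d$. The upper right entry of $f_n$ is $-\epsilon z/\delta$, which is unbounded as $\delta\to0$ at any $z\ne0$.

The eigenline for the eigenvalue $d$ is spanned by $v=(z,\delta,\delta^2)^T$. At $z=0$, the length of $v$ is comparable to $\delta$, while $\nabla_zv=(1,0,0)^T+O(\delta)$ has normal component bounded below. So the second fundamental form of this line is also unbounded as $\delta\to0$.

\end{document}
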